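\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\newtheorem*{teo*}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\goa}{\mathfrak a}
\newcommand{\gon}{\mathfrak n}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Tens}{Tens}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Products of spherical modules]{Products of spherical modules on symmetric varieties:\\ Horn inequalities and sporadic zeros}
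\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study which simple submodules of the coordinate ring of a symmetric variety lie in the product of two given ones. For every symmetric variety the answer is given, up to a dilation or a translation, by the Horn inequalities of the little Weyl group. For the classical varieties whose little Weyl group is of type $\mathsf B$, modules with even weights multiply according to a Littlewood--Richardson rule. We then show that no rule of this kind holds for all weights. For infinitely many quaternionic Grassmannians the triples which occur do not form a semigroup, and in an explicit family the missing components are the integral points of a cubic curve.
\end{abstract}

This paper is about the multiplication in the coordinate ring of a symmetric variety. Let $G$ be a connected semisimple complex group, $\sigma$ an involution of $G$, $H=G^\sigma$ and $X=G/H$. The ring $\C[X]$ is the direct sum of simple modules $E_\la\simeq V_\la^*$, one for each weight $\la$ in the monoid $\Omega^+$ of spherical weights. A product $E_\la E_\mu$ is thus a sum of some of the $E_\nu$, and the problem is to describe
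$$
\Prod(X)=\{(\la,\mu,\nu)\,:\,E_\nu\subset E_\la E_\mu\}.
$$

This set controls the shape of the equations of $X$. The straightening relations of Chiriv\`\i, Littelmann and Maffei \cite{CLM} split into pieces indexed by the weights $\nu$, and their construction rests on the fact that certain particular triples lie in $\Prod(X)$. When $X$ is a group, $\Prod(X)$ is the tensor product semigroup of that group. The conjectures made for other varieties follow this model: $\Prod(X)$ should consist of the tensor product triples of an auxiliary reductive group, possibly subject to a lattice condition.

We show that this picture is correct at large scale for every $X$, and that it is false in general at the level of single weights. Let $\calC$ be the Horn cone of $X$ (see \ref{ssec:horn}); it is a polyhedral cone which depends only on the little Weyl group. Let $\calL$ be the lattice of triples for which $\la+\mu-\nu$ lies in the restricted root lattice.

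\begin{teo*}
Let $\xi,\eta,\zeta$ be any dominant weights of $G$. If $V_\zeta\subset V_\xi\otimes V_\eta$, then
$$E_{\zeta-\sigma\zeta}\subset E_{\xi-\sigma\xi}\,E_{\eta-\sigma\eta}.$$
Consequently $\Prod(X)$, which is contained in $\calC\cap\calL$, contains both a dilate and a translate of $\calC\cap\calL$.
\end{teo*}

For the classical groups dilation by $2$ is enough. For a partition $\la$ with at most $q$ parts, let $L[\la]$ be the simple $GL(2q)$-module of highest weight $(\la_1,\dots,\la_q,-\la_q,\dots,-\la_1)$.

\begin{teo*}
Let $X$ be one of the five classical families of rank $q$ listed in \ref{ssec:list}, and index the spherical weights by partitions with at most $q$ parts. Then
$$E_{2\nu}\subset E_{2\la}E_{2\mu}\quad\Longleftrightarrow\quad L[\nu]\subset L[\la]\otimes L[\mu].$$
\end{teo*}

One might expect the remaining weights to obey a similar rule. The third theorem shows that they do not.

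\begin{teo*}
Let $X=Sp(2p+2q)/Sp(2p)\times Sp(2q)$ with $p\geq q\geq2$. Put $n=p+q-4$ and $\delta=p-q$, and assume $n\geq2$. For $b,c\geq1$ the module $V_{(b+c-1)\om_4}$ occurs once in $V_{b\om_4}\otimes V_{c\om_4}$, and $E_{(b+c-1)\om_4}$ is missing from $E_{b\om_4}E_{c\om_4}$ if and only if
$$
\delta^2(n-1)(b+1)(c+1)(b+c+2n+3)=(n^2-\delta^2)(b+n+1)(c+n+1)(b+c+n+3).
$$
There are infinitely many pairs $(p,q)$ for which this equation has a solution and $\Prod(X)$ is not a semigroup.
\end{teo*}

For example, on $Sp(28)/Sp(22)\times Sp(6)$ the inclusion $E_{c\om_4}\subset E_{\om_4}E_{c\om_4}$ holds for every $c\geq1$ except $c=2$. The tensor product triples of any reductive group form a semigroup. So do the triples singled out by any rule that asks for a lattice point in a polytope whose inequalities are homogeneous and linear in the weights, as the Littlewood--Richardson rule does. No description of either kind can therefore hold for all symmetric varieties.

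The earlier results closest to ours are the following.
\begin{enumerate}
\item[-] Chiriv\`\i\ and Maffei \cite{CM} proved that the multiplication of sections of dominant line bundles on the wonderful compactification is surjective. This places each $E_\nu$ with $\nu$ below $\la+\mu$ in a product $E_{\la'}E_{\mu'}$, for some unspecified $\la'$ below $\la$ and $\mu'$ below $\mu$.
\item[-] For restricted root systems of type $\mathsf A$, Ruitenburg \cite{Ru}, Graham and Hunziker \cite{GH}, and Bravi and Gandini \cite{BG} related $\Prod(X)$ to Jack polynomials. A conjecture of Stanley then predicts the Littlewood--Richardson rule. In \cite{BG} it is also shown that the evident necessary conditions are not always sufficient, and a conjectural rule is proposed for the Hermitian type.
\item[-] The Horn cones and the saturation theorems which we use are due to many authors; see \ref{ssec:horn}. Kapovich, Leeb and Millson \cite{KLM} found that, in the different setting of spherical Hecke algebras, the support of the structure constants need not be a semigroup.
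\end{enumerate}
The first two theorems come from integrating a nonnegative invariant function over three real flag manifolds. Integrals of this form were used for $SL(2,\R)$ by Bernstein and Reznikov \cite{BR}. Proving nonvanishing by means of real squares goes back, for plethysms, to B\"urgisser, Christandl and Ikenmeyer \cite{BCI}. The third theorem uses a form of Harish-Chandra's recursion for spherical functions. We do not determine $\Prod(X)$ completely, and we neither prove nor disprove the Hermitian conjecture of \cite{BG}.

Section \ref{sez:1} fixes the notation and recalls the facts we need on Horn cones. Section \ref{sez:pos} contains the positivity argument and the first theorem. The classical varieties are treated in Section \ref{sez:class}, and the third theorem is proved in Section \ref{sez:zeros}.

\section{The coordinate ring of $G/H$ and the Horn cone}\label{sez:1}

In this section we restate the problem in terms of invariant trilinear forms, and we collect the results quoted from the literature.

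\subsection{Spherical representations}
Choose a $\sigma$-stable compact real form of $G$ and let $K$ be its intersection with $H$. Let $G_\R$ be the real form of $G$ which has $K$ as a maximal compact subgroup and $\sigma$ as Cartan involution. Then $K$ is Zariski dense in $H$ and $G_\R$ is Zariski dense in $G$. Fix an Iwasawa decomposition $G_\R=KAN$, let $\goa$ be the Lie algebra of $A$, and put $M=Z_K(A)$. Weights refer to a $\sigma$-stable maximal torus containing $A$ and to a Borel subgroup $B$ containing $N$.

We identify $\goa$ and $\goa^*$ with the real span of the weights on which $\sigma$ acts by $-1$. For a weight $\xi$ we put $\tilde\xi=\xi-\sigma\xi$; this is twice the restriction of $\xi$ to $\goa$. Let $\Phi$ be the root system of $G$. The nonzero $\tilde\alpha$ with $\alpha\in\Phi$ form the restricted root system $\tilde\Phi$, and its Weyl group is the little Weyl group.

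Let $V_\xi$ be the simple module of highest weight $\xi$, and write $V_\xi^*=V_{\xi^*}$. The subspace $V_\xi^N$ is a simple $Z_G(A)$-module, on which $A$ acts by the restriction of $\xi$.

The weights $\tilde\xi$ form a lattice $\Omega$. By the theorems of Helgason and Vust, $V_\la^H\neq0$ exactly when $\la$ lies in the set $\Omega^+$ of dominant elements of $\Omega$ (see \cite[\S1.1]{CLM}). In that case $V_\la^H$ is spanned by one vector $h_\la$, and $E_\la$ consists of the functions $gH\mapsto f(gh_\la)$ with $f\in V_\la^*$.

Since $H$ is reductive, a nonzero $H$-fixed linear form on $V_\la$ is nonzero on $h_\la$. It is also nonzero on the highest and on the lowest weight vector, because the $H$-orbits of $B$ and of the opposite Borel subgroup are open in the flag variety.

The next lemma is a reformulation of the criterion in \cite[\S2.6]{CLM}.

\begin{lem}\label{lem:crit}
A triple $(\la,\mu,\nu)$ lies in $\Prod(X)$ if and only if there is a $G$-invariant trilinear form $T$ on $V_\la\times V_\mu\times V_{\nu^*}$ such that the linear form $T(h_\la,h_\mu,\cdot)$ is nonzero.
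\end{lem}

\begin{proof}
The space $E_\la E_\mu$ consists of the matrix coefficients of the vector $h_\la\otimes h_\mu$, so it is dual to the submodule generated by this vector. That submodule contains $V_\nu$ exactly when some equivariant map $V_\la\otimes V_\mu\to V_\nu$ is nonzero on $h_\la\otimes h_\mu$.
\end{proof}

\subsection{The Horn cone}\label{ssec:horn}
Let $\goa^+$ be the closed dominant chamber, and define
\begin{align*}
\Tens(G)&=\{(\xi,\eta,\zeta)\,:\,V_\zeta\subset V_\xi\otimes V_\eta\},\\
\calC&=\{(\la,\mu,\nu)\in(\goa^+)^3\,:\,\nu\in \mathrm{Ad}(K)\la+\mathrm{Ad}(K)\mu\},\\
\calL&=\{(\la,\mu,\nu)\in\Omega^3\,:\,\la+\mu-\nu\in\Z\tilde\Phi\}.
\end{align*}
The set $\Tens(G)$ is a finitely generated semigroup (see \cite{KM2}).

\begin{teo}[\cite{OS}, \cite{KLM}]\label{teo:cone}\hfill
\begin{enumerate}[\indent i)]
\item A triple $t\in(\Omega^+)^3$ lies in $\calC$ if and only if $dt\in\Tens(G)$ for some integer $d\geq1$.
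\item The set $\calC$ is a convex polyhedral cone which depends only on the action of the little Weyl group on $\goa$.
\end{enumerate}
\end{teo}

Part i) combines the description of the saturated tensor cone by sums of coadjoint orbits \cite[Appendix]{KLM} with the real convexity theorem of O'Shea and Sjamaar \cite{OS}. Part ii) is part 4 of the Main Theorem of \cite{KLM}.

Let $k$ be the least common multiple of the coefficients of the highest roots of the simple factors of $G$.

\begin{teo}\label{teo:sat}
Let $t=(\xi,\eta,\zeta)$ be a triple of dominant weights of $G$ with a positive multiple in $\Tens(G)$.
\begin{enumerate}[\indent i)]
\item If $\xi+\eta-\zeta\in\Z\Phi$, then $k^2t\in\Tens(G)$ \cite{KM1}. In particular $t\in\Tens(G)$ when $G=SL(m)$ \cite{KT}.
\item If $G=SO(m)$ or $G=Sp(2m)$, then $2t\in\Tens(G)$ \cite{BK,Sam}.
\end{enumerate}
\end{teo}

By Lemma \ref{lem:crit} we have $\Prod(X)\subset\Tens(G)$. The description of the sections of line bundles on the wonderful compactification gives $\Prod(X)\subset\calL$ (see \cite[\S\S2.1, 2.5]{CLM}). Hence
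\begin{equation}\label{eq:upper}
\Prod(X)\subset\calC\cap\calL .
\end{equation}

\section{Nonnegative invariants and the general theorem}\label{sez:pos}

In this section we produce elements of $\Prod(X)$ from nonnegative functions on the real group.

\begin{lem}\label{lem:pos}
Let $\la_1,\la_2,\la_3\in\goa^*$ and let $F$ be a regular function on $G^3$. Assume that $F$ is real, nonnegative and not identically zero on $G_\R^3$, and that
$$
F(gg_1m_1a_1n_1,\;gg_2m_2a_2n_2,\;gg_3m_3a_3n_3)=a_1^{\la_1}a_2^{\la_2}a_3^{\la_3}\,F(g_1,g_2,g_3)
$$
for all $g,g_i\in G_\R$, $m_i\in M$, $a_i\in A$ and $n_i\in N$. Then $\la_i\in\Omega^+$ and $(\la_1,\la_2,\la_3^*)\in\Prod(X)$.
\end{lem}

\begin{proof}
Let $v\in V_\xi$ be a nonzero vector fixed by $MN$. The group $MA$ is Zariski dense in $Z_G(A)$, so $v$ spans the simple module $V_\xi^N$. Thus $v$ is a highest weight vector, and $\xi\in\goa^*$ because $M$ fixes $v$.

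The decomposition $\C[G]=\bigoplus_\xi V_\xi^*\otimes V_\xi$ now shows that the $\la_i$ are dominant weights and that
$$F(g_1,g_2,g_3)=T(g_1v_1,g_2v_2,g_3v_3),$$
where $v_i\in V_{\la_i}$ is a highest weight vector and $T$ is trilinear. The form $T$ is invariant under $G_\R$, hence under $G$.

The vectors $h_i=\int_Kgv_i\,dg$ are fixed by $K$, hence by $H$. By the Iwasawa decomposition $F$ is not identically zero on $K^3$. Therefore
$$
T(h_1,h_2,h_3)=\int_{K^3}F>0 .
$$
In particular the $h_i$ are nonzero, and Lemma \ref{lem:crit} applies.
\end{proof}

\begin{teo}\label{teo:norm}
If $(\xi,\eta,\zeta)\in\Tens(G)$, then $(\tilde\xi,\tilde\eta,\tilde\zeta)\in\Prod(X)$.
\end{teo}

\begin{proof}
Let $S$ be a nonzero invariant trilinear form on $V_\xi\times V_\eta\times V_{\zeta^*}$. Choose bases $(e_i)$, $(e'_j)$, $(e''_l)$ of $V_\xi^N$, $V_\eta^N$, $V_{\zeta^*}^N$ which are orthonormal for $M$-invariant Hermitian products. On $G_\R^3$ put
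$$
F(g_1,g_2,g_3)=\sum_{i,j,l}\bigl|S(g_1e_i,g_2e'_j,g_3e''_l)\bigr|^2 .
$$
The complex conjugate of a matrix coefficient of $G_\R$ is again a matrix coefficient, so $F$ extends to a regular function on $G^3$. It is nonzero, because the $G_\R$-orbit of any nonzero vector spans a simple module. It satisfies the transformation law of Lemma \ref{lem:pos} with the weights $\tilde\xi$, $\tilde\eta$ and $\widetilde{\zeta^*}$.

Let $w_0$ be the longest element of the little Weyl group. For any simple module, $-w_0$ sends its highest $\goa$-weight to that of its dual. Hence $\widetilde{\zeta^*}=(\tilde\zeta)^*$, and the theorem follows from Lemma \ref{lem:pos}.
\end{proof}

\begin{cor}\label{cor:general}
We have $2k^2(\calC\cap\calL)\subset\Prod(X)$. Moreover, there is a triple $t_0$ such that
$$t_0+(\calC\cap\calL)\subset\Prod(X)\subset\calC\cap\calL .$$
\end{cor}

\begin{proof}
Let $\Sigma$ be the image of $\Tens(G)$ under $1-\sigma$. It is a finitely generated semigroup, and $\Sigma\subset\Prod(X)\subset\calC\cap\calL$ by Theorem \ref{teo:norm} and \eqref{eq:upper}.

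If $t\in\calC\cap\calL$, then $k^2t\in\Tens(G)$ by Theorems \ref{teo:cone} and \ref{teo:sat}, since $\Z\tilde\Phi\subset\Z\Phi$. As $\sigma t=-t$, we get $2k^2t\in\Sigma$.

For regular dominant $\xi,\eta$ and a simple root $\alpha$, the triples $(\xi,\eta,\xi+\eta)$ and $(\xi,\eta,\xi+\eta-\alpha)$ lie in $\Tens(G)$. So $\Tens(G)$ generates the group of all triples with $\xi+\eta-\zeta\in\Z\Phi$, and $\Sigma$ generates $\calL$. Thus $\calC\cap\calL$ is the saturation of $\Sigma$ in the group it generates. A finitely generated semigroup in a lattice contains a translate of its saturation.
\end{proof}

\begin{oss}\label{oss:split}
Suppose that $G_\R$ is split, so that $\tilde\xi=2\xi$. Suppose also that Theorem \ref{teo:sat} i) holds for $G$ with $1$ in place of $k^2$. Then Theorem \ref{teo:norm} and \eqref{eq:upper} give the exact rule $\Prod(X)=2\Tens(G)$. This applies to $SL(m)$ by \cite{KT}, and to $Spin(2m)$ by the recent preprint \cite{OAI}. That preprint is used nowhere else in this paper.
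\end{oss}

\section{The classical varieties}\label{sez:class}

In this section we lower the dilation factor to $2$ for the classical groups. The quaternionic real forms need nonnegative invariants other than the sums of squares used above, and we obtain them as reduced norms.

\subsection{The five families}\label{ssec:list}
Let $p\geq q\geq1$ and $m=p+q$. We consider the following varieties of rank $q$.
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
 & $X$ & $G_\R$ & \\ \hline
1 & $SO(m)/S(O(p)\times O(q))$ & $SO(p,q)$ & $p>q$\\
2 & $Sp(2q)/GL(q)$ & $Sp(2q,\R)$ & $p=q$\\
3 & $SL(m)/S(GL(p)\times GL(q))$ & $SU(p,q)$ & \\
4 & $Sp(2m)/Sp(2p)\times Sp(2q)$ & $Sp(p,q)$ & \\
5 & $SO(2m)/GL(m)$ & $SO^*(2m)$ & $p-q\leq1$, $m\geq3$\\ \hline
\end{tabular}
\end{center}
In each case $G_\R$ is a group of $m\times m$ matrices over $\R$, $\C$ or $\HH$. In a suitable basis $A$ consists of the matrices
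$$a=\diag(a_1,\dots,a_q,1,\dots,1,a_q^{-1},\dots,a_1^{-1}),\qquad a_i>0,$$
and the little Weyl group acts by signed permutations.

The spherical weights are the characters $a\mapsto\prod a_i^{2\la_i}$, where $\la$ is a partition with at most $q$ parts. In this section $E_\la$ denotes the corresponding module. As a weight of $G$ this character is $2\la$ in cases 1 and 2. In case 3 it is
$$[\la]_m=(\la_1,\dots,\la_q,0,\dots,0,-\la_q,\dots,-\la_1),$$
and in case 4 it is $(\la_1,\la_1,\dots,\la_q,\la_q,0,\dots,0)$.

By Theorem \ref{teo:cone} ii), the Horn cone is the same cone $\calC_q\subset(\R^q)^3$ in all five cases and for all $p$. Applying Theorems \ref{teo:cone} i) and \ref{teo:sat} i) to case 3, we obtain for every $m\geq2q$
\begin{equation}\label{eq:LR}
(\la,\mu,\nu)\in\calC_q\quad\Longleftrightarrow\quad([\la]_m,[\mu]_m,[\nu]_m)\in\Tens(SL(m)).
\end{equation}

\subsection{Reduced norms}
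For a square quaternionic matrix $R$, let $\Nrd R$ be the determinant of the associated complex matrix of twice the size. The function $\Nrd$ is a real polynomial. It is multiplicative and nonnegative, and $\Nrd R=|\det R|^2$ when $R$ has complex entries.

\begin{lem}\label{lem:nrd}
In cases 4 and 5, if $(\la,\mu,\nu)\in\calC_q$, then $E_{2\nu}\subset E_{2\la}E_{2\mu}$.
\end{lem}

\begin{proof}
Take the Hermitian form of signature $(p,q)$ on $\C^m$ which pairs $e_i$ with $e_{m+1-i}$ for $i\leq q$, and for which the remaining basis vectors are orthonormal and orthogonal to these. Let $J$ be its matrix. Then $G_\R$ is the isometry group of the form on $\HH^m$ with matrix $J$ in case 4, and $\sqrt{-1}\,J$ in case 5. In both cases $G_\R$ contains $U(p,q)$, and $\Nrd=1$ on $G_\R$. The group $MAN$ stabilizes the subspaces $\HH^i$ spanned by $e_1,\dots,e_i$, for $i$ in
$$I=\{1,\dots,q\}\cup\{m-q,\dots,m-1\}.$$

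Consider the star shaped quiver with a central vertex of dimension $m$ and three arms. Each arm has one vertex of dimension $i$ for every $i\in I$, and the arrows point towards the larger dimension. A triple $g=(g_1,g_2,g_3)$ of invertible $m\times m$ matrices defines a representation $R(g)$. Its maps inside the arms are the standard inclusions, and the last map of the $j$-th arm consists of the first $m-1$ columns of $g_j$. Over $\C$, the representations isomorphic to some $R(g)$ are dense.

For a partition $\kappa$, let $\kappa(i)$ be the coefficient of the $i$-th fundamental weight in $[\kappa]_m$. It vanishes for $i\notin I$. The module $V_{[\kappa]_m}$ is self-dual. It is realized by the polynomials which have degree $\kappa(i)$ in the maximal minors of the composite map $\C^i\to\C^m$ along an arm, for each $i\in I$. So by \eqref{eq:LR} the quiver has a nonzero semi-invariant whose degrees on the three arms are $\la(i)$, $\mu(i)$ and $\nu(i)$.

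By \cite[Theorem 1]{DW}, the semi-invariants of a given weight of an acyclic quiver are spanned by Schofield's determinants $R\mapsto\det d^Y_R$ of that weight. Here $Y$ is an auxiliary representation, and $d^Y_R$ is the square matrix of the map
$$
\bigoplus_x\Hom(Y_x,R_x)\longrightarrow\bigoplus_{e:x\to y}\Hom(Y_x,R_y),\qquad
(\phi_x)\longmapsto(\phi_yY_e-R_e\phi_x).
$$
The determinant is polynomial in $Y$. We may therefore choose a \emph{real} representation $Y$ such that $R\mapsto\det d^Y_R$ is nonzero and has the degrees above.

Since $Y$ is real, the same formula defines an $\HH$-linear map when $R$ is a quaternionic representation. A change of bases $(\gamma_x)$ in $R$ multiplies $d^Y_R$ on the left and on the right by block diagonal matrices whose blocks are the $\gamma_x^{\pm1}$. Hence $\Nrd d^Y_R$ obeys the same transformation law as $\det d^Y_R$, with $\Nrd\gamma_x$ in place of $\det\gamma_x$.

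Put $F(g)=\Nrd d^Y_{R(g)}$ for $g\in G_\R^3$. This function is polynomial, nonnegative and invariant under left multiplication by $G_\R$. On $U(p,q)^3$ it equals $|\det d^Y_{R(g)}|^2$. This is not identically zero, because $U(p,q)$ is Zariski dense in $GL(m,\C)$.

Finally, let $u\in MAN$ have component $a\in A$. For $i\leq q$, the restrictions of $u$ to $\HH^i$ and to $\HH^{m-i}$ both have reduced norm $(a_1\cdots a_i)^2$. So replacing $g_1$ by $g_1u$ multiplies $F$ by
$$
\prod_{i\in I}\Nrd(u|_{\HH^i})^{\la(i)}=\prod_{i=1}^qa_i^{4\la_i}.
$$
This is the spherical weight attached to $2\la$. The same holds on the other two arms. All spherical modules of these varieties are self-dual, so Lemma \ref{lem:pos} gives the claim.
\end{proof}

\begin{teo}\label{teo:classical}
In each of the five cases, $E_{2\nu}\subset E_{2\la}E_{2\mu}$ if and only if $L[\nu]\subset L[\la]\otimes L[\mu]$.
\end{teo}

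\begin{proof}
By \eqref{eq:LR} with $m=2q$, the second condition says that $(\la,\mu,\nu)\in\calC_q$. It is necessary by \eqref{eq:upper}.

Conversely, assume that it holds. In cases 4 and 5 we apply Lemma \ref{lem:nrd}. In the other cases the three spherical weights attached to $\la,\mu,\nu$ form a triple in $\Tens(G)$. This follows from Theorems \ref{teo:cone} i) and \ref{teo:sat} ii) in cases 1 and 2, and from \eqref{eq:LR} in case 3. Since $1-\sigma$ doubles spherical weights, Theorem \ref{teo:norm} finishes the proof.
\end{proof}

\section{Sporadic zeros on the quaternionic Grassmannians}\label{sez:zeros}

In this section $X$ is the variety of case 4, with
$$q\geq2,\qquad n=p+q-4\geq2,\qquad \delta=p-q .$$
We write $V_b$, $h_b$ and $E_b$ for the objects attached to the spherical weight $b\om_4$. Our goal is the following theorem.

\begin{teo}\label{teo:cubic}
Let $b,c\geq1$. Then $V_{b+c-1}$ has multiplicity one in $V_b\otimes V_c$. Moreover, $E_{b+c-1}\not\subset E_bE_c$ if and only if
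\begin{equation}\label{eq:cubic}
\delta^2(n-1)(b+1)(c+1)(b+c+2n+3)=(n^2-\delta^2)(b+n+1)(c+n+1)(b+c+n+3).
\end{equation}
\end{teo}

\subsection{The invariant trilinear form}
Let $G=Sp(V)$, with form $\langle\,,\rangle$. The involution $\sigma$ is conjugation by an element $\theta\in G$ whose eigenspaces for $1$ and $-1$ have dimensions $2p$ and $2q$.

Choose a nondegenerate subspace of dimension $4$ in each eigenspace, and let $U$ be the graph of an antisymplectic isomorphism between them. Then $U$ and $U'=\theta U$ are isotropic and in duality. We have $V=U\oplus W\oplus U'$, where $W=(U+U')^\perp$ has dimension $2n$. Decompose $W$ as an orthogonal sum of symplectic planes $W_1,\dots,W_n$, on which $\theta$ acts by signs $t_1,\dots,t_n$. Then $\sum t_k=\delta$.

Let $L=GL(U)\times Sp(W)$. Let $\gon^+$ and $\gon^-$ be the nilradicals of the stabilizers of $U$ and $U'$; they are exchanged by $\sigma$. We take $B$ inside the stabilizer of $U$, and put $N^-=\exp\gon^-$. Under the identification $\mathfrak{sp}(V)=S^2V$ we have
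$$\gon^-=(W\otimes U')\oplus S^2U'.$$

The form $\langle\cdot,\theta\,\cdot\rangle$ on $U'$ is skew and nondegenerate. Fix a symplectic basis $x'_0$ for it, and let $x_0$ be the dual basis of $U$. For $u\in N^-$, let $z(u)\in W^4$ be the $W$-component of the frame $ux_0$. The map $z:N^-\to W^4$ is a surjective homomorphism of groups.

By the Borel--Weil theorem, $V_b^*$ is the space of regular functions $f$ on the variety of frames of isotropic $4$-planes such that $f(x\gamma)=(\det\gamma)^bf(x)$ for $\gamma\in GL(4)$. By evaluating at the frames $ux_0$ we regard $V_b^*$ as a space of polynomials on $N^-$. The frame $x_0$ corresponds to a highest weight vector $v_b$, and $x'_0$ to a lowest weight vector $v_b^-$.

For $z=(z_1,\dots,z_4)\in W^4$ put
$$
F(z)=\Pf\bigl(\langle z_i,z_j\rangle\bigr)=\sum_{k<l}\det z^{kl}.
$$
Here $z^{kl}$ is the $4\times4$ matrix of the components of $z$ in $W_k\oplus W_l$, taken in symplectic bases of the planes. Since $n\geq2$, the polynomial $F$ is nonzero.

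\begin{lem}\label{lem:T}
Up to a scalar there is exactly one invariant trilinear form $T$ on $V_b\times V_c\times V_{b+c-1}$. It can be normalized so that, for $u,u'\in N^-$,
$$T(uv_b,\,u'v_c,\,v^-_{b+c-1})=F\bigl(z(u)-z(u')\bigr).$$
\end{lem}

\begin{proof}
An invariant form is determined by the left hand side, which equals $\Psi(u'^{-1}u)$ for a polynomial $\Psi$ on $N^-$. By $L$-equivariance, $\Psi$ is $Sp(W)$-invariant and spans a $GL(U)$-module isomorphic to $\Lambda^4U$.

Use exponential coordinates $(z,s)$ with $s\in S^2U'$. By the first fundamental theorem for $Sp(W)$, the function $\Psi$ is a polynomial in $s$ and the skew matrix $(\langle z_i,z_j\rangle)$. The action of the centre of $GL(U)$ shows that this polynomial is quadratic. The module $\Lambda^4U$ occurs only once in $S^2(\Lambda^2U\oplus S^2U)$, namely in $S^2\Lambda^2U$. So $\Psi$ is a multiple of $F(z)$.

For the existence, let $x,y,w$ be three isotropic frames, and let $\Gamma$ be the $12\times12$ Gram matrix of their vectors. The function
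$$
\Pf(\Gamma)\,\det\langle x,w\rangle^{b-1}\det\langle y,w\rangle^{c-1}
$$
is an invariant element of $V_b^*\otimes V_c^*\otimes V_{b+c-1}^*$. Take $x=ux_0$, $y=u'x_0$ and $w=x'_0$. Both determinants are then $1$.

Replacing $x$ by $x-y$ does not change $\Pf(\Gamma)$. The vectors of $x-y$ lie in $W\oplus U'$, so they are orthogonal to $w$ and have the same Gram matrix as $z(u)-z(u')$. Adding suitable combinations of the vectors of $w$ makes them orthogonal to $y$ as well, without changing that Gram matrix. Hence $\Pf(\Gamma)=\pm F(z(u)-z(u'))$, with a constant sign.
\end{proof}

Let $\calF$ be the span of the translates of $F$, or equivalently of $F$ and its partial derivatives of all orders. By Lemma \ref{lem:T} we have $\calF\subset V_b^*$ for every $b\geq1$. Let $\ell_b$ be the linear form on $\calF$ given by evaluation at $h_b$. The constant function is a lowest weight vector of $V_b^*$, so we may normalize $h_b$ by $\ell_b(1)=1$.

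The form $T(h_b,h_c,\cdot)$ is $H$-fixed, so it is nonzero exactly when it is nonzero on $v^-_{b+c-1}$. By Lemmas \ref{lem:crit} and \ref{lem:T},
\begin{equation}\label{eq:test}
E_{b+c-1}\subset E_bE_c\quad\Longleftrightarrow\quad(\ell_b\otimes\ell_c)\bigl(F(z-z')\bigr)\neq0 .
\end{equation}

\subsection{The first terms of the spherical vector}
Let $\partial_{i,r}$ be the derivative with respect to the $r$-th coordinate of $z_i$. The coordinates on $W_k$ are numbered $2k-1$ and $2k$. Put
$$
D_k=\partial_{1,2k-1}\partial_{2,2k}-\partial_{2,2k-1}\partial_{1,2k}+\partial_{3,2k-1}\partial_{4,2k}-\partial_{4,2k-1}\partial_{3,2k}
$$
and
$$
D'=\frac\delta n\sum_kD_k,\qquad D''=\sum_k\Bigl(t_k-\frac\delta n\Bigr)D_k .
$$
The expansion of $F$ in minors gives $D_k^2F=0$, and $D_kD_lF=8$ for $k\neq l$. Using $\sum t_k=\delta$ and $\sum t_k^2=n$, we find
\begin{equation}\label{eq:DD}
D'^2F=\frac8n\,\delta^2(n-1),\qquad D'D''F=0,\qquad D''^2F=-\frac8n\,(n^2-\delta^2).
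\end{equation}

\begin{lem}\label{lem:moments}
Put $d'_b=4(b+n+1)$, $d''_b=4(b+1)$ and $d_b=8(b+n+2)$. There is a constant $\varepsilon\neq0$, independent of $b$, for which the following hold.
\begin{enumerate}[\indent i)]
\item The form $\ell_b$ vanishes on the elements of $\calF$ of odd degree.
\item If $f\in\calF$ is homogeneous of degree two, then $\ell_b(f)=\varepsilon\,\bigl(D'f/d'_b+D''f/d''_b\bigr)$.
\item We have $\ell_b(F)=\varepsilon^2\bigl(D'^2F/d'_b+D''^2F/d''_b\bigr)/d_b$.
\end{enumerate}
\end{lem}

\begin{proof}
The element of $G$ which is $-1$ on $W$ and $1$ on $U\oplus U'$ commutes with $\theta$, so it lies in $H$. It fixes $v_b$ and changes the sign of $z$. This proves i).

Normalize the invariant form on $\mathfrak{sp}(V)$ so that the standard coordinates of weights are orthonormal. The half sum of the positive roots is $\rho=(n+4,n+3,\dots,1)$. Let $(Y_a)$ be a basis of $\gon^-$ adapted to its two summands, and let $(Y^a)$ be the dual basis of $\gon^+$. Comparing the Casimir elements of $G$ and $L$, we see that $2\sum_aY_aY^a$ acts on a simple $L$-submodule of $V_b$ of highest weight $\kappa$ by the scalar
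$$
d(\kappa)=|b\om_4+\rho|^2-|\kappa+\rho|^2 .
$$

The element $Y^a+\sigma Y^a$ lies in the Lie algebra of $H$, so $Y^ah_b=-\sigma(Y^a)h_b$. Hence, if $f\in V_b^*$ lies in an $L$-submodule dual to the one of highest weight $\kappa$, then
\begin{equation}\label{eq:rec}
d(\kappa)\,f(h_b)=-2\sum_af\bigl(Y_a\,\sigma(Y^a)\,h_b\bigr).
\end{equation}

Both $Y_a$ and $\sigma(Y^a)$ lie in $\gon^-$. On functions of $z$ alone, $S^2U'$ acts by zero and $W\otimes U'$ acts by derivatives with constant coefficients. The part of $\sum_aY_a\otimes\sigma(Y^a)$ which comes from $W\otimes U'$ is the inverse of the bilinear form $(Y,\sigma Y')$ on that space. This form is a nonzero multiple of the tensor product of the forms $\langle\cdot,\theta\,\cdot\rangle$ on $W$ and on $U'$. In our coordinates its inverse is a nonzero multiple of $\sum_kt_kD_k=D'+D''$. So for $f\in\calF$ equation \eqref{eq:rec} reads
\begin{equation}\label{eq:rec2}
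d(\kappa)\,\ell_b(f)=\varepsilon\,\ell_b\bigl((D'+D'')f\bigr),
\end{equation}
with $\varepsilon\neq0$ independent of $b$.

The quadratic elements of $\calF$ are combinations of $2\times2$ minors of $z$. They form an $L$-submodule of
$$\Lambda^2U\otimes\Lambda^2W^*=\Lambda^2U\;\oplus\;\bigl(\Lambda^2U\otimes\Lambda^2_0W^*\bigr),$$
where $\Lambda^2_0$ denotes the primitive part. The operator $D''$ vanishes on the first summand, because its coefficients have sum zero. The operator $D'$ vanishes on the second, because it is $Sp(W)$-invariant. The weights $\kappa$ corresponding to the two summands and to $F$ are
$$
(b,b,b-1,b-1;\,0,\dots,0),\quad(b,b,b-1,b-1;\,1,1,0,\dots,0),\quad(b-1,b-1,b-1,b-1;\,0,\dots,0).
$$
The corresponding values of $d(\kappa)$ are
\begin{align*}
(b+n+2)^2-(b+n)^2&=d'_b,\\
d'_b-\bigl((n+1)^2-(n-1)^2\bigr)&=d''_b,\\
(b+n+4)^2-(b+n)^2&=d_b .
\end{align*}
Now ii) follows from \eqref{eq:rec2}. Part iii) follows from \eqref{eq:rec2} applied to $F$, together with ii) and $D'D''F=0$.
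\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:cubic}]
The multiplicity is given by Lemma \ref{lem:T}, since all modules are self-dual.

By Lemma \ref{lem:moments} i), only the terms of $F(z-z')$ of bidegrees $(4,0)$, $(0,4)$ and $(2,2)$ contribute to \eqref{eq:test}. The first two give $\ell_b(F)+\ell_c(F)$. The third gives
$$
\varepsilon^2\Bigl(\frac{D'}{d'_b}+\frac{D''}{d''_b}\Bigr)\Bigl(\frac{D'}{d'_c}+\frac{D''}{d''_c}\Bigr)F
=\varepsilon^2\Bigl(\frac{D'^2F}{d'_bd'_c}+\frac{D''^2F}{d''_bd''_c}\Bigr).
$$
Put $\beta=b+n+2$ and $\gamma=c+n+2$. Then $d_b=8\beta$, $d'_b=4(\beta-1)$ and $d''_b=4(\beta-n-1)$, and similarly for $c$. The sum of the three contributions is therefore
$$\varepsilon^2\bigl(\phi(1)\,D'^2F+\phi(n+1)\,D''^2F\bigr),$$
where
$$
\phi(r)=\frac1{32\beta(\beta-r)}+\frac1{32\gamma(\gamma-r)}+\frac1{16(\beta-r)(\gamma-r)}
=\frac{\beta+\gamma}{32\beta\gamma}\cdot\frac{\beta+\gamma-r}{(\beta-r)(\gamma-r)} .
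$$
By \eqref{eq:DD}, this sum is a nonzero multiple of
$$
\frac{\delta^2(n-1)(b+c+2n+3)}{(b+n+1)(c+n+1)}-\frac{(n^2-\delta^2)(b+c+n+3)}{(b+1)(c+1)} .
$$
It vanishes exactly when \eqref{eq:cubic} holds.
\end{proof}

\subsection{Integral solutions}
Here are four solutions of \eqref{eq:cubic} in rank three.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(p,q)$ & $(n,\delta)$ & $(b,c)$ & value of both sides\\ \hline
$(6,3)$ & $(5,3)$ & $(6,7)$ & $52416$\\
$(7,3)$ & $(6,4)$ & $(3,4)$ & $35200$\\
$(8,3)$ & $(7,5)$ & $(2,3)$ & $39600$\\
$(11,3)$ & $(10,8)$ & $(1,2)$ & $89856$\\ \hline
\end{tabular}
\end{center}

There is also an infinite family. Let $\delta\geq4$ be prime to $3$, and put
\begin{equation}\label{eq:family}
n=\frac{\delta^2+2}3,\qquad q=\frac{(\delta-1)(\delta-2)}6+2,\qquad p=q+\delta,\qquad b=n-3,\qquad c=n-2 .
\end{equation}
These are positive integers, and $p+q-4=n$. We have $\delta^2=3n-2$ and $n^2-\delta^2=(n-1)(n-2)$. Both sides of \eqref{eq:cubic} then equal
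$$2(n-1)^2(n-2)(2n-1)(3n-2).$$

\begin{teo}\label{teo:semigroup}
Suppose that \eqref{eq:cubic} has a solution with $b\geq1$ and $c\geq2$, as it does in the table and in \eqref{eq:family}. For $j\geq0$ let $X_j$ be the variety of case 4 with parameters $(p+j,q+j)$.
\begin{enumerate}[\indent i)]
\item For every $j\geq0$, the set $\Prod(X_j)$ is not a semigroup.
\item For every $j\geq1$, there are infinitely many triples of spherical weights of $X_j$ which lie in $\Tens(Sp(2p+2q+4j))$ and in $\calL$, but not in $\Prod(X_j)$.
\end{enumerate}
\end{teo}

\begin{proof}
Since \eqref{eq:cubic} has a solution, $\delta\neq0$ and $n^2\neq\delta^2$. For fixed $b$, the ratio of its two sides is a constant multiple of
$$
\frac{(c+n+1)(b+c+n+3)}{(c+1)(b+c+2n+3)}=1+\frac{n(b+n+2)}{(c+1)(b+c+2n+3)} ,
$$
which is strictly decreasing in $c$. So $(b,c-1)$ is not a solution.

Index the spherical weights of $X_j$ by partitions, as in \ref{ssec:list}, and consider the triples
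\begin{gather*}
\la=(\la_1,\dots,\la_j,b,b),\qquad\mu=(\mu_1,\dots,\mu_j,c',c'),\\
\nu=(\la_1+\mu_1,\dots,\la_j+\mu_j,\,b+c'-1,\,b+c'-1),
\end{gather*}
with $c'\geq1$. We claim that such a triple is always a tensor product triple, and that it lies in $\Prod(X_j)$ if and only if $E_{b+c'-1}\subset E_bE_{c'}$ on $X$.

The group $G=Sp(2p+2q)$ is a $\sigma$-stable simple factor of a standard Levi subgroup of the larger group. The weight $\la+\mu-\nu$ is a sum of simple roots of $G$. So the $\nu$-weight space of $V_\la\otimes V_\mu$ lies in $V_b\otimes V_{c'}$, where $V_b$ and $V_{c'}$ are the $G$-submodules generated by the two highest weight vectors. A vector in this weight space is highest for the larger group exactly when it is highest for $G$. By Theorem \ref{teo:cubic} there is a unique line of such vectors.

All modules are self-dual. So by Lemma \ref{lem:crit} the triple lies in $\Prod(X_j)$ exactly when the product of the spherical linear forms on $V_\la$ and $V_\mu$ is nonzero on this line. These forms are nonzero on the highest weight vectors, so they restrict to nonzero $H$-fixed forms on $V_b$ and $V_{c'}$. This proves the claim.

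Taking $c'=c$ and varying the $\la_i$ and $\mu_i$ gives ii). For i), let $\pi$ be the partition with $j+2$ parts equal to $1$. A triple with $c'=c$ is the sum of $(0,\pi,\pi)$ and a triple with $c'=c-1$. Both summands lie in $\Prod(X_j)$, but their sum does not.
\end{proof}

\begin{oss}
For $(p,q)=(11,3)$ and $b=1$, equation \eqref{eq:cubic} reduces to $(c-2)(c+27)=0$. This is the example given in the introduction.

Theorem \ref{teo:cubic} also shows that the factor $2$ in Theorem \ref{teo:classical} cannot be removed, even for triples which lie in $\Tens(G)\cap\calL$. By that theorem, each missing component found above reappears when the three weights are doubled.
\end{oss}

\end{document}
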